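\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\Uhat}{\widehat{U}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title{A short proof of abstract simplicity for complete Kac-Moody groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ghat$ be the closure of a Kac-Moody group over a finite field in the automorphism group of its building. We give a short proof that $\Ghat$ is abstractly simple whenever the generalized Cartan matrix is indecomposable (in finite type, the field must have more than three elements). This contains the theorem of Carbone, Ershov and Ritter, as well as its extension by Marquis to all indefinite types. The proof uses only real roots and treats the affine and indefinite cases together. Its main step is an elementary approximation argument with commutators.
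\end{abstract}

\section{Introduction}

Fix a finite field $k$ of characteristic $p$. To a generalized Cartan matrix $A$, Tits~\cite{Ti} attaches a simply-connected Kac-Moody group $G(A)$ over $k$, which acts on a locally finite building. The closure $\Ghat(A)$ of its image in the automorphism group of the building is the \emph{complete Kac-Moody group} of R\'emy and Ronan~\cite{RR}. For indecomposable $A$ and $|k|>3$, R\'emy~\cite{Re} showed that $\Ghat(A)$ has no closed normal subgroups other than the obvious two. Our purpose is to give a short proof that the word ``closed'' can be deleted, that is, that $\Ghat(A)$ is \emph{abstractly simple}.

\begin{theorem}\label{main}
Let $A$ be an indecomposable generalized Cartan matrix. If $A$ is of finite type, suppose in addition that $|k|>3$. Then $\Ghat(A)$ is abstractly simple.
\end{theorem}

\begin{remark}
In particular the conclusion holds for every indecomposable $A$ when $|k|>3$. The main theorem of Carbone, Ershov and Ritter~\cite[Theorem~1.1]{CER} is the special case in which $|k|>3$ and either (a) $p>2$, $A$ is symmetric and its $2\times2$ principal submatrices are of finite or affine type, or (b) all these submatrices are of finite type.
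\end{remark}

The statement of Theorem~\ref{main} is known, and our contribution is the proof. In finite and affine types the result belongs to the theory of algebraic groups. Beyond these types there have been two methods.

The first is to prove that the closure $\Uhat$ of the group generated by the positive root subgroups is topologically finitely generated. In \cite{CER} this is done by a theorem of Abramenko in case (b). In case (a) it is done by reducing to rank two, comparing two topologies on the rank two subgroups, and computing with matrices. Capdeboscq and R\'emy~\cite{CaR} obtain finite generation whenever $p>\max_{i\ne j}|a_{ij}|$, using the completion of Mathieu and Rousseau~\cite{Ro}.

The second method is due to Marquis~\cite{Ma}, who settled all indefinite types over all finite fields. He shows that the real and imaginary root groups of the Mathieu-Rousseau completion are contracted by a Coxeter element or its inverse. He combines this with topological simplicity \cite{Re,CR} and with the theorem of Caprace, Reid and Willis~\cite{CRW} that a dense normal subgroup of a totally disconnected locally compact group contains the closure of every contraction group. That theorem in turn rests on the theory of tidy subgroups, contraction groups and the nub \cite{BW,Wi}.

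Our argument runs as follows. Let $K\neq 1$ be normal in $\Ghat(A)$, with $A$ not of finite type, and let $F_n$ be the closed normal subgroup of the Borel subgroup generated by the real root subgroups of height at least $n$. The height of any positive real root is raised by some simple reflection. It follows that, for large $n$, the group $F_n$ is a product of finitely many normal subgroups, one for each neighbour of the base chamber, each of which is conjugated into $F_{n+1}$ by an element of $K$ independent of $n$. Successive approximation then writes every element of some $F_m$ as a product of commutators with these elements of $K$. Hence $F_m\subseteq K$. The quotient $\Uhat/F_m$ is topologically finitely generated for trivial reasons, and a textbook lemma on pro-$p$ groups finishes the proof.

Thus we never need to know whether $\Uhat$ itself is topologically finitely generated. Nor do we use the Mathieu-Rousseau completion, the structure theory of totally disconnected groups, topological simplicity, or any rank two computation.

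Several ideas are borrowed. The opening step is the one in Tits' simplicity theorem, applied to these groups in \cite{Re}. The pro-$p$ lemma goes back to Serre and was brought to this problem in \cite{CER}; its proof is also the model for our approximation. The idea of capturing root subgroups in $K$ by moving them to large height with the Weyl group comes from \cite{Ma,CRW}. What we believe to be new is the product decomposition of $F_n$ and its use through Proposition~\ref{approx}.

\medskip\noindent
\textbf{Conventions.} We write $[x,y]=xyx^{-1}y^{-1}$. Topological groups are Hausdorff, and normal subgroups are not assumed to be closed.

\section{Kac-Moody root systems and groups}

This section fixes notation, lists the standard facts that we use, and proves two small lemmas. From now on $A=(a_{ij})_{i,j\in I}$ is an indecomposable generalized Cartan matrix.

\subsection{Real roots and the Weyl group}

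Let $\alpha_i$ and $\alpha_i^\vee$ be the simple roots and coroots, so that $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$. The Weyl group $W$ is generated by the reflections $w_i\colon\mu\mapsto\mu-\la\mu,\alpha_i^\vee\ra\alpha_i$. It is an irreducible Coxeter group, and it is finite if $A$ is of finite type. The \emph{real roots} are the $W$-conjugates of the simple roots; they form a set $\Phi=\Phi^+\sqcup-\Phi^+$. We put $\height(\sum n_i\alpha_i)=\sum n_i$.

\begin{lemma}\label{raise}
If $A$ is not of finite type, then for each $\gamma\in\Phi^+$ there is $i\in I$ with $\height(w_i\gamma)>\height(\gamma)$.
\end{lemma}

\begin{proof}
Write $\gamma=\sum n_j\alpha_j$ and $v=(n_j)$, so that $\height(w_i\gamma)=\height(\gamma)-(Av)_i$. By \cite[Theorem~4.3]{Kac}, in affine and indefinite type the inequalities $v\ge0$ and $Av\ge0$ imply $Av=0$. So if the lemma failed, $W$ would fix $\gamma$. This is absurd, since $-\gamma\in W\gamma$.
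\end{proof}

\subsection{Kac-Moody groups}

The group $G=G(A)$ of \cite{Ti} has root subgroups
$U_\alpha=\{\chi_\alpha(u)\mid u\in k\}\cong(k,+)$ for $\alpha\in\Phi$, and it is generated by the $U_{\pm\alpha_i}$. It contains elements $\wt_i$ and a finite abelian subgroup $H=\la h_i(t)\mid i\in I,\ t\in k^*\ra$ such that
\begin{equation}\label{rel}
\wt_iU_\alpha\wt_i^{-1}=U_{w_i\alpha},\qquad
h_i(t)\chi_\alpha(u)h_i(t)^{-1}=\chi_\alpha\bigl(t^{\la\alpha,\alpha_i^\vee\ra}u\bigr).
\end{equation}
Put $U=\la U_\alpha\mid\alpha\in\Phi^+\ra$, $B=HU$ and $N=\la H,\wt_i\mid i\in I\ra$. Then $(B,N)$ is a BN-pair with Weyl group $W$. The set of chambers of its building is $G/B$, and we write $C$ for the chamber $B$. Only finitely many chambers are adjacent to $C$, and the $\wt_i^{-1}C$ are among them.

\subsection{Complete Kac-Moody groups}

Give the automorphism group of the building the topology of pointwise convergence on chambers. Let $\Ghat$, $\Bhat$ and $\Uhat$ be the closures in it of the images of $G$, $B$ and $U$. Elements and subgroups of $G$ keep their names when viewed in $\Ghat$. By construction, $\Ghat$ acts faithfully and transitively on the chambers and preserves adjacency. We need the following basic structure.

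\begin{theorem}[{\cite[\S1]{RR}}]\label{structure}
The pair $(\Bhat,N)$ is a BN-pair of $\Ghat$ with Weyl group $W$. The group $\Bhat=H\Uhat$ is compact and is the stabilizer of $C$ in $\Ghat$, and $\Uhat$ is a normal pro-$p$ subgroup of $\Bhat$.
\end{theorem}

\subsection{Root subgroups of large height}

Fix an integral weight $\lambda$ with $\la\lambda,\alpha_i^\vee\ra>0$ for all $i$. Let $V$ be the $k$-form of the irreducible module of highest weight $\lambda$ (see \cite{CG}). It is a direct sum of weight spaces $V_\mu$ with $\lambda-\mu\in\sum\mathbb Z_{\ge0}\alpha_i$, and $V_\lambda$ is a line. The group $G$ acts linearly on $V$, with $\chi_\alpha(u)$ acting as the exponential of a root vector. In particular
\[
(\chi_\alpha(u)-1)V_\mu\subseteq\bigoplus_{s\ge1}V_{\mu+s\alpha},\qquad
HV_\mu=V_\mu,\qquad \wt_iV_\mu=V_{w_i\mu}.
\]
The next lemma is a form of the fixed point property for root subgroups studied in \cite[Section~2]{CR}.

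\begin{lemma}\label{fix}
For every chamber $D$ there is $n$ such that $U_\gamma$ fixes $D$ for all $\gamma\in\Phi^+$ with $\height(\gamma)\ge n$.
\end{lemma}

\begin{proof}
The stabilizer of the line $V_\lambda$ in $G$ contains $B$, so it is a standard parabolic subgroup. It contains no $\wt_i$, so it equals $B$. Write $D=gC$ with $g\in G$, and take $0\neq v\in V_\lambda$. Choose $n$ larger than $\height(\lambda-\mu)$ for each of the finitely many weights $\mu$ occurring in $gv$. If $\height(\gamma)\ge n$, then $V_{\mu+s\gamma}=0$ for these $\mu$ and all $s\ge1$, so $U_\gamma$ fixes $gv$. Hence $g^{-1}U_\gamma g\subseteq B$.
\end{proof}

\section{Normal subgroups and products of commutators}

The three statements in this section are pure group theory. The first is the standard lemma of Tits \cite[Ch.~IV, \S2.7, Lemma~2]{B}.

\begin{lemma}\label{tits}
Let $\Gamma$ be a group with a BN-pair $(\mathcal B,\mathcal N)$ whose Coxeter system is irreducible. If $K$ is normal in $\Gamma$, then $K\subseteq\mathcal B$ or $K\mathcal B=\Gamma$.
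\end{lemma}

The second is our main tool.

\begin{proposition}\label{approx}
Let $\Gamma$ be a topological group and $g_1,\dots,g_r\in\Gamma$. Let $F=F_m\supseteq F_{m+1}\supseteq\cdots$ be compact subgroups of $\Gamma$, normal in $F$, with trivial intersection. Suppose that for every $n\ge m$ we can write
\[
F_n=M_{n,1}M_{n,2}\cdots M_{n,r},
\]
where each $M_{n,j}$ is a normal subgroup of $F$ and $g_jM_{n,j}g_j^{-1}\subseteq F_{n+1}$. Then every element of $F$ has the form $[x_1,g_1]\cdots[x_r,g_r]$ with $x_j\in F$.
\end{proposition}

\begin{proof}
Let $S$ be the set of products $[x_1,g_1]\cdots[x_r,g_r]$ in which $x_j$ lies in the compact group $F\cap g_j^{-1}Fg_j$. This group contains every $M_{n,j}$. Each factor $[x_j,g_j]$ lies in $F$, so $S$ is a compact subset of $F$.

Fix $f\in F$. We show by induction that $f\in F_nS$ for all $n\ge m$; for $n=m$ this is clear. Suppose that $f\in F_nc_1\cdots c_r$, with $c_j=[x_j,g_j]$ as above. Since the $M_{n,j}$ are normal in $F$,
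\[
F_nc_1\cdots c_r=(M_{n,1}c_1)\cdots(M_{n,r}c_r).
\]
So $f=y_1c_1\cdots y_rc_r$ for some $y_j\in M_{n,j}$. Now
\[
[y_jx_j,g_j]=y_jc_j\cdot g_jy_j^{-1}g_j^{-1}\equiv y_jc_j \pmod{F_{n+1}}.
\]
Therefore $f\equiv[y_1x_1,g_1]\cdots[y_rx_r,g_r]\pmod{F_{n+1}}$, and $f\in F_{n+1}S$.

The compact sets $S\cap F_nf$ are thus non-empty, and they decrease with $n$. Their intersection $S\cap\{f\}$ is therefore non-empty.
\end{proof}

The third is well known (see the proof of \cite[Proposition~1.19]{DSMS}); we recall the argument.

\begin{lemma}\label{serre}
Let $P$ be a pro-$p$ group topologically generated by elements $a_1,\dots,a_d$ of finite order. Then any normal subgroup of $P$ containing $a_1,\dots,a_d$ is equal to $P$.
\end{lemma}

\begin{proof}
Such a subgroup contains the set $T$ of all products
\[
[x_1,a_1]\cdots[x_d,a_d]\,a_1^{n_1}\cdots a_d^{n_d}\qquad(x_j\in P,\ n_j\in\mathbb Z).
\]
We claim that $T=P$. As $T$ is compact, we may assume that $P$ is a finite $p$-group and use induction on its nilpotency class. The abelian case is clear. Otherwise let $Y\supset Z$ be the last two non-trivial terms of the lower central series, so that $P=TZ$ by induction. The commutator map $Y\times P\to Z$ is multiplicative in each variable. Hence every element of $Z$ has the form $\prod_j[y_j,a_j]$ with $y_j\in Y$. Since $Y$ centralizes $[P,P]$, we have $[y_jx_j,a_j]=[x_j,a_j][y_j,a_j]$. As $Z$ is central, this gives $TZ=T$.
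\end{proof}

\section{Simplicity of complete Kac-Moody groups via the height filtration}

For $n\ge1$, let $F_n$ be the closed subgroup of $\Ghat$ topologically generated by the groups
\[
bU_\gamma b^{-1}\qquad(b\in\Bhat,\ \gamma\in\Phi^+,\ \height(\gamma)\ge n).
\]
The $F_n$ form a descending chain of compact normal subgroups of $\Bhat$, all contained in $\Uhat$. The heart of the proof is the following statement.

\begin{proposition}\label{deep}
Suppose that $A$ is not of finite type. If $K$ is a normal subgroup of $\Ghat$ which is transitive on chambers, then $F_m\subseteq K$ for some $m$.
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K\ne1$ be normal in $\Ghat$. If $K$ fixed $C$, it would fix every chamber and so be trivial. Thus $K\not\subseteq\Bhat$, and Lemma~\ref{tits} gives $K\Bhat=\Ghat$. In other words, $K$ is transitive on chambers.

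\emph{Case 1: $A$ is not of finite type.} By Proposition~\ref{deep}, $K$ contains some $F_m$. Repeated use of Lemma~\ref{raise} shows that every simple root, and hence every real root, is $W$-conjugate to a root of height at least $m$. By \eqref{rel}, $K$ therefore contains all root subgroups. So it contains the image of $G$, and in particular $H$.

The pro-$p$ group $\Uhat/F_m$ is topologically generated by the images of the finite groups $U_\gamma$ with $0<\height(\gamma)<m$. There are finitely many of these, and they lie in the normal subgroup $(K\cap\Uhat)/F_m$. Lemma~\ref{serre} now gives $\Uhat\subseteq K$. Hence $\Bhat=H\Uhat\subseteq K$, and $K=K\Bhat=\Ghat$.

\emph{Case 2: $A$ is of finite type and $|k|>3$.} This is the classical argument. The building is finite, so $\Ghat$ is a finite quotient of $G$ and $\Bhat=H\Uhat$ is solvable. Thus $\Ghat/K\cong\Bhat/(\Bhat\cap K)$ is solvable. Choose $t\in k^*$ with $t^2\ne1$. By \eqref{rel},
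\[
[h_i(t),\chi_{\pm\alpha_i}(u)]=\chi_{\pm\alpha_i}\bigl((t^{\pm2}-1)u\bigr),
\]
so $G$ is perfect. Hence $\Ghat/K$ is perfect as well as solvable, and $K=\Ghat$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{deep}]
A ball centred at $C$ contains finitely many chambers, and its pointwise stabilizer is a closed normal subgroup of $\Bhat$. By Lemma~\ref{fix}, this stabilizer contains $F_n$ for all large $n$. It follows that $\bigcap_nF_n=1$. It also follows that some $F_m$ fixes all the chambers $D_1,\dots,D_r$ adjacent to $C$.

Choose $g_j\in K$ with $g_jD_j=C$, and for $n\ge m$ put
\[
M_{n,j}=F_n\cap g_j^{-1}F_{n+1}g_j .
\]
The group $g_j^{-1}F_{n+1}g_j$ is normal in $g_j^{-1}\Bhat g_j$, which is the stabilizer of $D_j$ and so contains $F_m$. Thus $M_{n,j}$ is a compact normal subgroup of $F_m$. We claim that
\begin{equation}\label{product}
F_n=M_{n,1}\cdots M_{n,r}.
\end{equation}

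The right-hand side is a product of compact normal subgroups, so it is a closed subgroup of $F_n$. It is therefore enough to show that each group $bU_\gamma b^{-1}$, with $b\in\Bhat$ and $\height(\gamma)\ge n$, lies in some $M_{n,j}$. By Lemma~\ref{raise} there is $i$ with $\height(w_i\gamma)\ge n+1$. The chamber $b\wt_i^{-1}C$ is adjacent to $bC=C$, so it equals $D_j$ for some $j$. Then $b'=g_jb\wt_i^{-1}$ fixes $C$, that is, $b'\in\Bhat$. By \eqref{rel},
\[
g_j\,(bU_\gamma b^{-1})\,g_j^{-1}=b'\,U_{w_i\gamma}\,b'^{-1}\subseteq F_{n+1}.
\]
So $bU_\gamma b^{-1}\subseteq M_{n,j}$, which proves \eqref{product}.

By Proposition~\ref{approx}, every element of $F_m$ has the form $[x_1,g_1]\cdots[x_r,g_r]$. Since $K$ is normal and contains each $g_j$, such a product lies in $K$.
\end{proof}

\begin{thebibliography}{DSMS}

\bibitem[BW]{BW} U.~Baumgartner and G.~A.~Willis, \emph{Contraction groups and scales of automorphisms of totally disconnected locally compact groups}, Israel J. Math. 142 (2004), 221--248.

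\bibitem[B]{B} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[CaR]{CaR} I.~Capdeboscq and B.~R\'emy, \emph{On some pro-$p$ groups from infinite-dimensional Lie theory}, Math. Z. 278 (2014), 39--54.

\bibitem[CRW]{CRW} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Limits of contraction groups and the Tits core}, J. Lie Theory 24 (2014), 957--967.

\bibitem[CR]{CR} P.-E.~Caprace and B.~R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. 176 (2009), 169--221.

\bibitem[CER]{CER} L.~Carbone, M.~Ershov and G.~Ritter, \emph{Abstract simplicity of complete Kac-Moody groups over finite fields}, J. Pure Appl. Algebra 212 (2008), 2147--2162.

\bibitem[CG]{CG} L.~Carbone and H.~Garland, \emph{Existence of lattices in Kac-Moody groups over finite fields}, Commun. Contemp. Math. 5 (2003), 813--867.

\bibitem[DSMS]{DSMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

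\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ma]{Ma} T.~Marquis, \emph{Abstract simplicity of locally compact Kac-Moody groups}, Compos. Math. 150 (2014), 713--728.

\bibitem[Re]{Re} B.~R\'emy, \emph{Topological simplicity, commensurator super-rigidity and non-linearities of Kac-Moody groups}, Geom. Funct. Anal. 14 (2004), 810--852.

\bibitem[RR]{RR} B.~R\'emy and M.~Ronan, \emph{Topological groups of Kac-Moody type, right-angled twinnings and their lattices}, Comment. Math. Helv. 81 (2006), 191--219.

\bibitem[Ro]{Ro} G.~Rousseau, \emph{Groupes de Kac-Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016), 613--692.

\bibitem[Ti]{Ti} J.~Tits, \emph{Uniqueness and presentation of Kac-Moody groups over fields}, J. Algebra 105 (1987), 542--573.

\bibitem[Wi]{Wi} G.~A.~Willis, \emph{The nub of an automorphism of a totally disconnected, locally compact group}, Ergodic Theory Dynam. Systems 34 (2014), 1365--1394.

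\end{thebibliography}

\end{document}
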